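\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\Sp}{\mathrm{Sp}}

\title{Ekedahl-Oort strata meeting a given Newton stratum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an explicit combinatorial condition which is necessary for an Ekedahl-Oort (EO) stratum and a Newton stratum of $\mathcal A_g$ to meet in characteristic $p>2$. We prove that it is also sufficient, for all Newton polygons at once, on all but a proportion $g^{-2+o(1)}$ of the EO strata, and that the exponent $2$ is optimal. As applications, the set of Newton polygons on an EO stratum of $p$-rank zero has gaps for a limiting proportion $0.455\ldots$ of these strata, and the Newton stratum with slopes $\theta$ and $1-\theta$ meets almost all of them if $1/3<\theta\le 1/2$ and almost none if $\theta<1/3$.
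\end{abstract}

\maketitle

\section*{Introduction}

Let $p$ be an odd prime, and let $\mathcal A_g$ be the moduli stack of principally polarized abelian varieties of dimension $g$ in characteristic $p$. It is the union of $2^g$ Ekedahl-Oort (EO) strata $\mathcal A_{g,\delta}$, on which the $p$-torsion is constant \cite{OortEO}. It is also the union of the Newton strata $\mathcal N_\xi$, on which the Newton polygon equals $\xi$. We study the question of which intersections $\mathcal A_{g,\delta}\cap\mathcal N_\xi$ are non-empty.

When $\xi$ is supersingular, Muller \cite[Theorem 1.7]{Muller} and Shimada \cite{Shimada} answered this question, and deduced that almost every EO stratum of $p$-rank zero meets the supersingular locus. The lowest polygon on an EO stratum was determined by Harashita \cite{Harashita} and Viehmann \cite{ViehmannTr}, and the highest by Viehmann \cite{ViehmannMin}. Every polygon in between occurs for cordial elements \cite{MV} and for certain elements of Coxeter type \cite{HNY,SSY}. This fails in general, as one sees in the complete table for $g=5$ of Groen, Lupoian and Parker \cite{GLP}. For arbitrary pairs there are algorithms \cite{GHKR,He14}, see also \cite{Ziegler} for the unpolarized case, but they do not describe the answer in closed form.

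We extend the criterion from the supersingular polygon to all polygons, for almost all $\delta$. From $\delta$ we construct a Newton polygon $\zeta_\delta$ and integers $r_\delta(\lambda)$, which measure the direct summands of the $p$-torsion that are minimal of slope $\lambda$. Our condition $(*)_{\delta,\xi}$ is the following.
\begin{quote}
The polygon $\xi$ lies on or above $\zeta_\delta$, and whenever $\xi$ touches the closed edge of $\zeta_\delta$ of slope $\lambda$, the slope $\lambda$ has multiplicity at least $r_\delta(\lambda)$ in $\xi$.
\end{quote}
Theorem \ref{thm:main} says that this is necessary for $\mathcal A_{g,\delta}\cap\mathcal N_\xi\neq\emptyset$ for every $\delta$, and sufficient when $\delta$ is \emph{regular}. There is no hypothesis on $\xi$. Theorem \ref{thm:count} shows that almost every $\delta$ is regular. More precisely, the number $e_g$ of EO strata on which the criterion fails for at least one $\xi$ satisfies
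\[
\frac{2^g}{g^2}\ \ll\ e_g\ \ll\ \frac{2^g(\log g)^{20}}{g^2}.
\]
For comparison, the number of strata of $p$-rank zero missing the supersingular locus has order $2^g/g$ by \cite[Theorem 4.1]{Muller}. We do not determine the Newton polygons on the non-regular strata. On those we prove only necessity, whereas the supersingular criterion of \cite{Muller,Shimada} applies to every stratum.

In Section \ref{sec:iwahori} we replace Frobenius by a linear operator over $\mathbb C((t))$, following He \cite{HeAL}. In Section \ref{sec:proof} we show that the contact between $\xi$ and $\zeta_\delta$ is governed by a finite-dimensional symplectic group, and we realize $\xi$ inside a Steinberg slice \cite{Steinberg}. The slice plays the role of the normal forms in Oort's Cayley-Hamilton method \cite{OortNP}. Linearizing at a point where all relevant coefficients vanish is an idea borrowed from Wang's work on pole placement \cite{Wang}. The construction of $\zeta_\delta$ uses taut strings, which are classical in statistics \cite{DK}, and was guided by the picture of affine permutations as curves on a torus \cite{GL}. Section \ref{sec:count} bounds $e_g$, and Section \ref{sec:app} contains the applications.

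\section{Ekedahl-Oort strata and taut strings}\label{sec:strings}

\subsection{Cyclic words}

As in \cite{Muller}, we index EO strata by the increments $\delta\in\{0,1\}^g$ of their elementary sequences. Put $i^*=2g+1-i$ and extend $\delta$ to $[1,2g]$ by $\delta_{i^*}=1-\delta_i$. Let $w$ be the permutation of $[1,2g]$ which maps $\{i\mid\delta_i=1\}$ increasingly onto $[1,g]$, and $\{i\mid\delta_i=0\}$ increasingly onto $[g+1,2g]$. It commutes with $*$.

The \emph{itinerary} of $i$ is $(\delta_{w^n(i)})_{n\in\mathbb Z}$. The powers of $w$ preserve the order of two indices with the same itinerary, so such indices lie on different cycles. Each cycle of $w$ thus carries a primitive cyclic word in $0$ and $1$. By \cite{GR}, this identifies $\{0,1\}^g$ with the multisets of primitive cyclic words of total length $2g$ which are stable under complementation $0\leftrightarrow1$. These are the Kraft words of the $p$-torsion, and products of abelian varieties correspond to unions of multisets.

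A Newton polygon $\xi$ is always symmetric, with slopes $\xi_1\le\dots\le\xi_{2g}$ in $[0,1]$ and integral break points. We write $\xi(n)=\xi_1+\dots+\xi_n$ and
\[
m_\xi(\lambda)=\#\{i\mid\xi_i=\lambda\},\qquad
\Phi_\xi(\lambda)=\sum_i(\lambda-\xi_i)_+=\max_n\,(\lambda n-\xi(n)).
\]
By symmetry,
\begin{equation}\label{eq:parity}
\xi(g)\equiv m_\xi(1/2)/4\pmod{\mathbb Z}.
\end{equation}

\subsection{The polygon of an EO stratum}

For $x\in[0,1]^{2g}$ put $\nu_i(x)=\delta_i+x_{w(i)}-x_i$. We call $x$ \emph{taut} if it minimizes $\sum_i\nu_i(x)^2$. By strict convexity, the numbers $\nu_i=\nu_i(x)$ do not depend on the taut vector $x$, and $x$ is unique up to adding a constant on each cycle. Since $(1-x_{i^*})_i$ is taut as well, $\nu_{i^*}=1-\nu_i$. Varying a single coordinate gives
\begin{equation}\label{eq:turn}
\nu_{w^{-1}(i)}<\nu_i\implies x_i=1,\qquad \nu_{w^{-1}(i)}>\nu_i\implies x_i=0.
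\end{equation}
One should picture the graph of the partial sums of $\delta$ along a cycle, and a string pulled tight between this graph and its translate by $1$. The $\nu_i$ are the slopes of the string.

A cycle is \emph{rigid} if $\max x-\min x<1$ on it, and \emph{flexible} otherwise. On a rigid cycle we can move $x$ into $(0,1)$, so $\nu_i$ is a constant $\lambda$ and $\delta_i=\lfloor x_i+\lambda\rfloor$. The length of the cycle is then the denominator of $\lambda$, and its word is that of the simple minimal $p$-divisible group of slope $\lambda$, see \cite{OortMin}.

On a flexible cycle $x$ is unique. We call $i$ an \emph{upper knot} if $x_i=1$ and a \emph{lower knot} if $x_i=0$. The knots cut the flexible cycles into arcs, called \emph{sides}. By \eqref{eq:turn}, the slope is constant on a side. The string has integral height exactly at the knots, so the length of a side is the denominator of its slope. This slope lies in $(0,1)$. Indeed, a maximal arc of smallest slope in a flexible cycle is either the whole cycle or runs from a lower to an upper knot, and symmetrically for the largest slope.

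\begin{definition}
Let $\zeta=\zeta_\delta$ be the Newton polygon with slopes $\nu_i$, and put $\Phi_\delta=\Phi_{\zeta}$. Let $r_\delta(\lambda)$ be the total length of the rigid cycles of slope $\lambda$. Condition $(*)_{\delta,\xi}$ holds if, for all $\lambda\in[0,1]$,
\[
\Phi_\xi(\lambda)\le\Phi_\delta(\lambda),\qquad\text{and}\qquad
\Phi_\xi(\lambda)=\Phi_\delta(\lambda)\implies m_\xi(\lambda)\ge r_\delta(\lambda).
\]
\end{definition}

This restates the condition of the introduction in terms of supporting lines. For later use, note that for all $S\subseteq[1,2g]$ and $z\in[0,1]^{2g}$,
\begin{equation}\label{eq:duality}
\sum_{i\in S}(\lambda-\delta_i)-|w(S)\setminus S|\ \le\ \Phi_\delta(\lambda)\ \le\ \sum_i(\lambda-\nu_i(z))_+,
\end{equation}
with equality on the left for $S=\{i\mid\nu_i<\lambda\}$. Indeed $\sum_S\nu_i(z)\le\sum_S\delta_i+|w(S)\setminus S|$, and by \eqref{eq:turn} this is an equality for that particular $S$ and $z=x$.

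\subsection{The criterion}

Let $\rho$ send each side to the next side on its cycle. It has no fixed point. A side \emph{rises} if it ends at an upper knot, and \emph{falls} otherwise. The involution $*$ commutes with $\rho$ and exchanges rising and falling sides. A numbering $1,\dots,2m$ of the sides is \emph{admissible} if the slopes are non-decreasing, $k^*=2m+1-k$, and $\rho(k)>k$ exactly when $k$ rises. Given one, let $\beta$ be the generic symmetric matrix indexed by the rising sides, and put
\[
A_n=\{k\mid k\le n<\rho(k)\},\qquad D_n=\det(\beta_{kl})_{k\in A_n,\ l\in A_{2m-n}}.
\]
The matrix is square, because $\rho$ moves as many elements into $[1,n]$ as out of it.

\begin{definition}
We call $\delta$ \emph{regular} if, for some admissible numbering, $D_1,\dots,D_m$ have a common complex zero at which their differentials are linearly independent. This includes the case $m=0$.
\end{definition}

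Regularity depends only on the flexible cycles. Lemma \ref{lem:cuts} gives a combinatorial sufficient condition for it.

\begin{theorem}\label{thm:main}
Let $\delta\in\{0,1\}^g$ and let $\xi$ be a Newton polygon. Consider the statements
\begin{enumerate}
\item[(i)] $\mathcal A_{g,\delta}\cap\mathcal N_\xi\ne\emptyset$,
\item[(ii)] condition $(*)_{\delta,\xi}$ holds.
\end{enumerate}
Then \textup{(i)} implies \textup{(ii)}. If $\delta$ is regular, they are equivalent.
\end{theorem}

In particular, $\zeta_\delta$ is the lowest Newton polygon on a regular stratum. Such a stratum misses the supersingular locus exactly when the smallest slope of $\zeta_\delta$ is less than $1/2$ and is the slope of a rigid cycle.

\subsection{Examples}

(a) The word $0^g1^g$, $g\ge2$, has two sides, of slopes $1/g$ and $1-1/g$, and $D_1=\beta_{11}$. We recover the fact that every polygon of $p$-rank zero occurs with $a$-number one.

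(b) The sequence $\delta=\mathtt{01001}$ has words $0^31^3$, $01$, $01$, so it is regular by (a). The polygon $\zeta_\delta$ has slopes $1/3$, $1/2$, $2/3$, and $r_\delta(1/2)=4$. The polygon with slopes $2/5$, $3/5$ touches the middle edge only at $(5,2)$. So it does not occur, although $\zeta_\delta$ and the supersingular polygon do. This agrees with \cite[Table 1]{GLP}.

(c) The sequence $\delta=\mathtt{00111}$ has words $0^31^3$ and $0^21^2$. Here $D_1=\beta_{11}$ and $D_2=\beta_{11}\beta_{22}-\beta_{12}^2$, so $\delta$ is not regular. By the same table, the criterion is nevertheless correct for it.

\section{Iwahori double cosets}\label{sec:iwahori}

\subsection{Removing the Frobenius}

Let $v$ be the valuation of $\mathbb C((t))$. Let $V=\mathbb C((t))^{2g}$ have basis $(e_i)$ and the antidiagonal symplectic form $\psi$ with $\psi(e_i,e_{i^*})=1$ for $i\le g$. For a similitude $b$ with factor $t$, put $a_n(b)=\operatorname{tr}(\wedge^nb)$. The Newton polygon of $b$ is the lower convex hull of the points $(n,v(a_n(b)))$. We write $\NP(X)$ for the set of Newton polygons of the elements of $X$. Fix a similitude $b_0$ with factor $t$ such that
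\[
b_0e_i=\pm t^{\delta_i}e_{w(i)}.
\]
For a total order $\prec$ on $[1,2g]$ reversed by $*$, let $I_\prec$ be the group of $y\in\Sp_{2g}(\mathbb C[[t]])$ with $y_{ji}\equiv0\bmod t$ whenever $j\prec i$. Put $I=I_<$.

\begin{proposition}\label{prop:linear}
We have $\mathcal A_{g,\delta}\cap\mathcal N_\xi\neq\emptyset$ if and only if $\xi\in\NP(Ib_0)$.
\end{proposition}

\begin{proof}
For $u$ in the Iwahori-Weyl group of $\mathrm{GSp}_{2g}$, let $N_p(u)$ be the set of Newton points of the $\sigma$-conjugacy classes meeting the Iwahori double coset of $u$ over $W(\overline{\mathbb F}_p)[1/p]$. Let $N_t(u)$ be its analogue for ordinary conjugacy over $\mathbb C((t))$. The matrix $b_0$ represents the element $v_\delta$ which indexes $\mathcal A_{g,\delta}$ in \cite[Proposition 2.1]{Muller}. Hence the intersection is non-empty if and only if $\xi\in N_p(v_\delta)$, by \cite[Lemma 7.6]{GHN}; see the proof of \cite[Proposition 2.2]{Muller}. Since units of $\mathbb C[[t]]$ are squares, $N_t(v_\delta)=\NP(Ib_0)$.

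The equality $N_p=N_t$ is essentially \cite[Theorem 1.1]{HeAL}, and we recall why it holds. For a simple reflection $s$, the multiplication rule for double cosets shows that both functions satisfy $N(u)=N(sus)$ if $\ell(sus)=\ell(u)$, and $N(u)=N(su)\cup N(sus)$ if $\ell(sus)<\ell(u)$. By a theorem of He and Nie \cite[Theorem 2.3]{He14}, these rules reduce us to $u\in W_Ju_0$, where $W_J$ is a finite standard parabolic subgroup, $u_0$ normalizes $J$, and $\ell(u_0^n)=n\ell(u_0)$ for all $n\ge1$. The $n$-th power, twisted or not, of an element of the double coset then lies in $\mathcal P_Ju_0^n\mathcal P_J$, where $\mathcal P_J$ is the parahoric subgroup of $J$. So both sets consist of the Newton point of $u_0$.
\end{proof}

\subsection{An Iwahori subgroup adapted to the string}

A taut vector $x$ is \emph{normalized} if $x_{i^*}=1-x_i$, and $x_i\le x_j$ whenever $i<j$ have the same itinerary. Both conditions are automatic on flexible cycles. Given such an $x$, write $i\prec j$ if $(x_i,i)<(x_j,j)$ lexicographically.

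\begin{lemma}\label{lem:order}
We have $\NP(Ib_0)=\NP(I_\prec b_0)$.
\end{lemma}

\begin{proof}
An \emph{inversion} of an order $\prec$ is a pair $i<j$ with $j\prec i$. Call the order \emph{tame} if for each inversion the itineraries of $i$ and $j$ differ, $\delta_i\ge\delta_j$, and $(w(i),w(j))$ is an inversion when $\delta_i=\delta_j$.

We first check that our order is tame. Let $i<j$ and $x_j<x_i$. The itineraries differ by normalization. Put $i'=w^{-1}(i)$ and $j'=w^{-1}(j)$, so that $\delta_{j'}\le\delta_{i'}$. Since $x_j<1$ and $x_i>0$, \eqref{eq:turn} gives
\[
\nu_j-\nu_i\le\nu_{j'}-\nu_{i'}=(\delta_{j'}-\delta_{i'})-(x_{j'}-x_{i'})+(x_j-x_i).
\]
The right side is visibly negative unless $\delta_{i'}=\delta_{j'}$ and $(i',j')$ is an inversion. In that case it is negative by induction on the number of backward steps before the itineraries differ. Hence $\nu_j<\nu_i$, so $x_{w(j)}-x_{w(i)}<\delta_i-\delta_j$, and tameness follows.

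Now let $\prec$ be any tame order reversed by $*$. Define $\prec'$ by letting $[1,g]$ precede $[g+1,2g]$, and by $w(i)\prec'w(j)\iff i\prec j$ when $\delta_i=\delta_j$. Its inversions are the images under $w$ of the inversions of $\prec$ with $\delta_i=\delta_j$. They are inversions of $\prec$, so $\prec'$ is tame. Iterating, we reach the order $<$. It thus suffices to compare $\prec$ and $\prec'$.

Write $y\in I_\prec$ as $uy_1$, where $y_1\in I\cap I_\prec\subseteq I_{\prec'}$ and $u$ is a product of constant root elements $e_j\mapsto e_j+ce_i$ attached to inversions. Tameness gives $b_0ub_0^{-1}\in I_{\prec'}$. So $yb_0$ is conjugate to $b_0y\in I_{\prec'}b_0I_{\prec'}$. Conversely, write $y\in I_{\prec'}$ as $y_1\bar y$, with $y_1\equiv1\bmod t$ and $\bar y$ constant. By definition of $\prec'$ we have $b_0^{-1}\bar yb_0\in I_\prec$, so $yb_0\in I_\prec b_0I_\prec$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

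The rigid cycles of a given slope are totally ordered, by comparing indices with the same itinerary, and $*$ reverses this order. So at most one rigid cycle is stable under $*$. If it exists we call it \emph{central}. It has slope $1/2$, and a normalized $x$ takes the values $1/4$ and $3/4$ on it. All other rigid cycles and all sides come in pairs. By \eqref{eq:parity}, the central cycle exists if and only if $r_\delta(1/2)\equiv2\bmod4$, if and only if $\zeta(g)\notin\mathbb Z$.

\subsection{Necessity}\label{ss:nec}

Choose $x$ normalized and generic on the non-central rigid cycles, so that a coordinate of $x$ on such a cycle is congruent modulo $\mathbb Z$ to no other coordinate. Assume (i). By Section \ref{sec:iwahori}, $\xi$ is the polygon of some $b=yb_0$ with $y\in I_\prec$. From $v(y_{ji})\ge x_i-x_j$ we get
\begin{equation}\label{eq:entries}
v(b_{ji})\ge\nu_i+x_i-x_j,
\end{equation}
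and equality forces $x_j\equiv x_{w(i)}\bmod\mathbb Z$. So each term in the principal minor of $b$ on a set $S$ has valuation at least $\sum_S\nu_i\ge\zeta(|S|)$. Hence $\Phi_\xi\le\Phi_\delta$.

Fix $\lambda$. Let $q_n$ be the coefficient of $t^{\lambda n-\Phi_\delta(\lambda)}$ in $a_n(b)$, and put $q=\sum q_nZ^n$. If $\Phi_\xi(\lambda)=\Phi_\delta(\lambda)$, then $q\ne0$ and $m_\xi(\lambda)=\deg q-\operatorname{ord}_0q$. A term contributes to $q$ exactly when $\{i\mid\nu_i<\lambda\}\subseteq S\subseteq\{i\mid\nu_i\le\lambda\}$ and all its factors give equality in \eqref{eq:entries}. Let $C$ be a non-central rigid cycle of slope $\lambda$. Such a term either avoids $C$ or contains all the $b_{w(i),i}$ with $i\in C$, and these entries do give equality. Therefore $q$ is divisible by $\prod_C(1+c_CZ^{|C|})$, with all $c_C\neq0$.

This gives $m_\xi(\lambda)\ge r_\delta(\lambda)$, unless $\lambda=1/2$ and the central cycle exists. In that case it gives $m_\xi(1/2)\ge r_\delta(1/2)-2$. But $\xi(g)=\zeta(g)\notin\mathbb Z$, so $m_\xi(1/2)\equiv2\equiv r_\delta(1/2)\bmod4$. This proves (ii).

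\subsection{Reduction to a finite-dimensional group}

From now on $\delta$ is regular and $(*)_{\delta,\xi}$ holds. For each $\lambda$ with $\Phi_\xi(\lambda)=\Phi_\delta(\lambda)$, remove the rigid cycles of slope $\lambda$ from $\delta$, and remove $r_\delta(\lambda)$ slopes $\lambda$ from $\xi$. This preserves symmetry, regularity and the function $\Phi_\delta-\Phi_\xi$. The removed parts are realized together by a minimal $p$-divisible group. Taking products, we may assume that $g\geq1$ and
\begin{equation}\label{eq:notouch}
\xi\text{ touches no closed edge of $\zeta$ whose slope is that of a rigid cycle.}
\end{equation}
In particular, no rigid cycle has the smallest slope.

We now make another choice of normalized $x$. Push each rigid cycle of slope $<1/2$ up until $\max x=1$ on it, and push its image under $*$ down. Among the non-central rigid cycles of slope $1/2$, push the larger half up and the smaller half down. Each pushed cycle has exactly one knot. We regard it as a \emph{rigid side}, fixed by $\rho$, and call the former sides \emph{flexible}. Take a numbering as in the definition of regularity. Insert the rigid sides in it, respecting slopes and $*$, with those pushed up in the first half.

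We obtain sides $1,\dots,2M$, of lengths $h_k$ and slopes $\lambda_k=d_k/h_k$. Put $n_k=h_1+\dots+h_k$, so that $n_M=g-1$ if the central cycle exists and $n_M=g$ otherwise. Let
\[
K=\{1\le k\le M\mid\xi(n_k)=\zeta(n_k)\}.
\]

Define $v_x(\sum c_ie_i)=\min_i(v(c_i)+x_i)$. The \emph{depth} of $y\in\Sp(V)$ is $\min_i\,(v_x((y-1)e_i)-x_i)$. The elements of positive depth form a subgroup $G_+\subseteq I_\prec$, normalized by all symplectic isometries of $v_x$.

If side $k$ starts at the knot $i$, put $u_k=t^{-x_i}e_i$. The space $E=\bigoplus\mathbb Cu_k$ is symplectic for $t\psi$. We embed $H=\Sp(E)$ in $\Sp(V)$ by letting it fix the other $e_i$. It preserves $v_x$. Define $\dot\rho\in H$ by $\dot\rho u_k=t^{-d_k}b_0^{h_k}u_k=\pm u_{\rho(k)}$, and put $b_1=\dot\rho^{-1}b_0$. Then
\[
b_1^{h_k}u_k=t^{d_k}u_k,\qquad v_x(b_1^ju_k)=j\lambda_k\quad(j\in\mathbb Z).
\]
The vectors $b_1^ju_k$ with $0\le j<h_k$ are, up to scalars, the $e_i$ outside the central cycle. For $\gamma\in H$ set
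\[
N(\gamma)=\NP(G_+\gamma b_1).
\]

Let $T$, $U^+$, $U^-\subseteq H$ be the diagonal torus and the upper and lower unitriangular groups. Let $\mathcal U\subseteq H$ consist of the elements which fix the $u_k$ at lower knots, and add combinations of them to the $u_k$ at upper knots. In the basis $(e_i)$ they are congruent to $1$ modulo $t$. Hence $G_+\mathcal U\dot\rho Tb_1\subseteq I_\prec b_0$, and it suffices to
\begin{equation}\label{eq:goal}
\text{find }\gamma\in\mathcal U\dot\rho T\text{ such that }\xi\in N(\gamma).
\end{equation}

Grade $E$ by giving $u_k$ degree $\lambda_k$. Let $L\subseteq H$ be the stabilizer of the grading, and let $R^\pm$ be the unipotent radical of the parabolic subgroup $LU^\pm$. We call $\gamma$ and $r^-\ell\gamma\ell^{-1}r^+$ \emph{equivalent}, for $\ell\in L$ and $r^\pm\in R^\pm$. Let $\Delta_k(\gamma)$ be the leading principal minor of size $k$. Let $\sigma_k(\gamma)$ be the sum of the principal minors on all sets of sides whose multiset of slopes is $\{\lambda_1,\dots,\lambda_k\}$.

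\begin{lemma}\label{lem:equiv}
The set $N(\gamma)$ and the numbers $\sigma_k(\gamma)$ are invariant under equivalence.
\end{lemma}

\begin{proof}
The number $\sigma_k(\gamma)$ is the trace of the diagonal block of $\wedge^k\gamma$ of lowest degree, so it is invariant. Since $r^--1$ raises degrees and $r^+-1$ lowers them, $b_1r^-b_1^{-1}$ and $b_1^{-1}r^+b_1$ lie in $G_+$. Permuting factors cyclically gives $N(r^-\gamma r^+)=N(\gamma)$. Finally, extend $\ell\in L$ to $V$ by $b_1^ju_k\mapsto b_1^j\ell u_k$, and by the identity on the central cycle. This is a symplectic isometry of $v_x$ which commutes with $b_1$ and conjugates $\gamma$ to $\ell\gamma\ell^{-1}$.
\end{proof}

\subsection{Steinberg slices}

We recall the explicit form of Steinberg's cross-section \cite[\S7]{Steinberg}. The Coxeter elements of type $C_n$ are the $2n$-cycles which commute with $*$ and in which every $[1,j]$ is an arc. Let $b$ be a monomial symplectic similitude with such a permutation, and let $\kappa_i$ be the non-zero entry of its column $i$. Let $j^-$ be the first element of the arc $[1,j]$, and $j^+$ the element following its last one. For $j\le n$, let $X_j(s)$ be the root element with entry $s$ in position $(j^-,j^+)$. These $n$ root groups generate the group of upper unitriangular symplectic $y$ such that $b^{-1}yb$ is lower triangular. They commute, because their roots are linearly independent.

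\begin{lemma}\label{lem:minors}
For $j\le n$, the leading principal minor of size $j$ of $X_1(s_1)\cdots X_n(s_n)b$ is $\pm s_j\kappa_1\cdots\kappa_j$, and its other principal minors of size $j$ vanish.
\end{lemma}

\begin{proof}
Use a reduced word for the Coxeter element. Up to a diagonal factor, the matrix becomes a product of $2n-1$ matrices, one for each $i$, which differ from the identity by a block $\left(\begin{smallmatrix}*&*\\ *&0\end{smallmatrix}\right)$ in positions $i,i+1$. The upper left entry of this block is proportional to $s_{\min(i,2n-i)}$, and the others are constant. Expand the principal minor on $S$ by the Cauchy-Binet formula. Only the $i$-th factor can change $|S\cap[1,i]|$, so no factor changes $S$. The zero entry excludes $i\notin S$, $i+1\in S$. Thus $S=[1,j]$ and the minor is a constant multiple of $s_j$. The constant is found by setting the other $s_i$ to zero.
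\end{proof}

For a Coxeter element $c$ of $H$, put $U_c=U^+\cap\dot cU^-\dot c^{-1}$ and $\Sigma_c=U_c\dot cT$.

\begin{proposition}\label{prop:slice}
If $\gamma\in\Sigma_c$ and $\{1\le k\le M\mid\sigma_k(\gamma)\neq0\}=K$, then $\xi\in N(\gamma)$.
\end{proposition}

\begin{proof}
Write $\gamma=u\dot c\tau$ with $u\in U_c$ and $\tau\in T$. By Lemma \ref{lem:minors}, the $k$-th coordinate of $u$ is non-zero exactly for $k\in K$. Write $V=V'\oplus V''$, where $V''$ is spanned by the central cycle, if any. The operator $\dot c\tau b_1$ permutes the basis $(b_1^ju_k)$ of $V'$ cyclically, up to scalars. List the vectors of the sides $1,\dots,M$ in turn. Side $k$ is listed forwards if $k=1$ or if it follows the arc $[1,k-1]$ of $c$, and backwards if it precedes this arc. Complete the list by symmetry.

Every initial segment of this list is an arc, so Lemma \ref{lem:minors} applies to
\[
b'=X_1(s_1)\cdots X_{n_M}(s_{n_M})\,\dot c\tau b_1|_{V'}.
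\]
The groups $X_{n_k}(\mathbb C)$ are the root groups of $U_c$. The operator $\dot c\tau b_1$ raises $v_x$ by $\lambda_k$ on the vectors of side $k$. Summing along the arc $[1,n]$, we get
\begin{equation}\label{eq:depth}
v(a_n(b'))=\zeta(n)+\operatorname{depth}X_n(s_n)\qquad(1\le n\le n_M).
\end{equation}
Choose $s_n$ such that $v(a_n(b'))=\lceil\xi(n)\rceil$. The depth is then positive, except when $n=n_k$ with $k\in K$. In that case it is zero, and we take for $s_n$ the $k$-th coordinate of $u$. With $b''=b_1|_{V''}$, we obtain $b=b'\oplus b''\in G_+\gamma b_1$. If $V''=0$, its polygon is $\xi$.

Suppose that $V''\neq0$. The characteristic polynomial of $b''$ is $\chi''=Z^2+t$, so the polygon of $b$ is the lower convex hull of the points $(n,\lceil\xi(n)\rceil)$ with $n\ne g$. We are done unless $\xi$ breaks at $g$. In that case it suffices to add to $a_g(b)$ a term of valuation $\xi(g)$, leaving the other coefficients unchanged. Note that $\xi(g)-\zeta(g)\in\frac12+\mathbb Z_{\ge0}$.

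Let $\chi'$ be the characteristic polynomial of $b'$. Let $z'$ be the first vector of the arc $[1,n_M]$, which is one of the $u_k$, and let $z''$ be one of the two $e_i$ in $V''$. Put
\[
Q'=\chi'\,\psi(b'(Z-b')^{-1}z',z'),\qquad Q''=\chi''\,\psi(b''(Z-b'')^{-1}z'',z'').
\]
Multiplying $b'$ by the transvection $1+s\psi(\cdot,z')z'$ subtracts $sQ'$ from $\chi'$. This transvection belongs to the root group $X_{n_M}$ and has depth $v(s)-1$. By Lemma \ref{lem:minors} and \eqref{eq:depth}, $Q'=\kappa'Z^{g-1}$ with $v(\kappa')=\zeta(g-1)-1$. Directly, $Q''=\kappa''Z$ with $v(\kappa'')=2v_x(z'')-\frac12$. Now
\[
y=1+s\bigl(\psi(\cdot,z')z''+\psi(\cdot,z'')z'\bigr)\in\Sp(V)
\]
has depth $d=v(s)+v_x(z'')-1$, and the characteristic polynomial of $yb$ is $\chi'\chi''-s^2Q'Q''$. The new term is a multiple of $Z^g$ of valuation $\zeta(g)+2d$. Since $v_x(z'')$ can be $1/4$ or $3/4$, we can arrange $2d=\xi(g)-\zeta(g)>0$.
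\end{proof}

\subsection{Reaching a slice}

The elements $\gamma\in\mathcal U\dot\rho$ are parametrized by symmetric matrices $\beta$ indexed by the rising sides, including the rigid sides pushed up. Namely,
\[
\gamma u_k=\pm u_{\rho(k)}+\sum_l\pm\beta_{kl}u_{\rho(l)^*}\quad(k\text{ rising}),\qquad
\gamma u_k=\pm u_{\rho(k)}\quad(k\text{ falling}),
\]
where the signs in the sum depend only on $l$. For a rigid side, either the row or the column of $\gamma$ contains only a diagonal entry $\pm1$. So rigid sides can be deleted from any principal minor, up to sign. Let $k'\ge1$ be the number of flexible sides in $[1,k]$. Expanding along the columns of falling sides and the rows of successors of rising sides, we find
\begin{equation}\label{eq:DD}
\Delta_k=\pm D_{k'}\quad\text{on }\mathcal U\dot\rho\qquad(1\le k\le M).
\end{equation}

\begin{lemma}\label{lem:cell}
There are a Coxeter element $c$ and $\gamma_0\in\mathcal U\dot\rho\cap U^-\dot cTU^+$ at which $D_1,\dots,D_m$ vanish with independent differentials.
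\end{lemma}

\begin{proof}
Choose the entries of $\beta$ indexed by flexible sides using regularity. Consider the rigid sides $f\le M$ in increasing order. The leading block of $\gamma$ of size $f-1$ has corank one, because $D_{f'}$ has a simple zero. Its rows attached to upper knots are distinct unit vectors, up to sign. So the linear relation between its rows involves a row $j$ attached to a lower knot. The entry $\gamma_{jf}$ is a free variable, occurring nowhere else in the first $M$ rows. Choose these variables so that the first $f-1$ rows are independent on the first $f$ columns. Choosing the remaining ones arbitrarily, we obtain $\gamma_0$.

For each such $f$ there is $i<f$ such that the minor with rows $[1,f-1]$ and columns $[1,f]\setminus\{i\}$ is non-zero. Multiply $\gamma_0$ on the right by the root group which adds multiples of column $f$ to column $i$. This changes $\Delta_{f-1}$ to first order and fixes $\Delta_f,\dots,\Delta_M$. It follows that $d\Delta_1,\dots,d\Delta_M$ are independent at $\gamma_0$, as forms on $H$. Indeed, replace each $\Delta_f$ by the function $\Delta_f\pm\Delta_{f-1}$ which vanishes on $\mathcal U\dot\rho$. By \eqref{eq:DD}, a linear relation can involve only these new functions. The tangent vector constructed for the least $f$ involved then contradicts it.

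Let $\gamma_0\in U^-\dot cTU^+$, for some Weyl group element $c$. The minor $\Delta_k$ vanishes on this cell exactly when the $k$-th simple reflection occurs in $c$. So the irreducible components of $\{\Delta_1=\dots=\Delta_M=0\}$ are the closures of the cells of Coxeter elements. As $\gamma_0$ is a smooth point, exactly one Coxeter element lies below $c$ in the Bruhat order. Suppose that a reduced word for $c$ repeats a letter $s$. Then a letter $s'$ not commuting with $s$ lies between two occurrences of $s$, and we can extract two Coxeter elements with $s$ and $s'$ in opposite orders. These are distinct, a contradiction. So $c$ is a Coxeter element.
\end{proof}

Put $\tau_\varepsilon=\operatorname{diag}(\varepsilon^{2k-2M-1})_k\in T$.

\begin{lemma}\label{lem:degenerate}
For all $\gamma\in H$ near $\gamma_0$ and all small $\varepsilon\neq0$, the element $\gamma\tau_\varepsilon$ is equivalent to an element of $\Sigma_c$.
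\end{lemma}

\begin{proof}
For $r^\pm\in R^\pm$, $n^\pm\in U^\pm\cap L$ and $z\in\Sigma_c$, put
\[
\Psi_\varepsilon=r^-n^-(\tau_\varepsilon^{-1}n^+\tau_\varepsilon)^{-1}\,z\,n^+(\tau_\varepsilon n^-\tau_\varepsilon^{-1})^{-1}r^+.
\]
Taking $\ell=n^-(\tau_\varepsilon^{-1}n^+\tau_\varepsilon)^{-1}$, we see that $\Psi_\varepsilon\tau_\varepsilon$ is equivalent to $z\tau_\varepsilon\in\Sigma_c$. The two bracketed factors are polynomial in $\varepsilon$ and equal $1$ at $\varepsilon=0$. So $\Psi_0$ is the multiplication map $U^-\times\Sigma_c\times U^+\to H$. It is a submersion wherever $z\in\dot cT$, since the Lie algebras of $U^-$, $T$, $U_c$ and $\dot cU^+\dot c^{-1}$ span that of $H$. Hence the image of the map $(\varepsilon,\Psi_\varepsilon)$ contains a neighbourhood of $(0,\gamma_0)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
For $\gamma\in\mathcal U\dot\rho$, let $\sigma'_j$ be defined like $\sigma_j$, for the submatrix of $\gamma\tau_\varepsilon$ on the flexible sides. This submatrix is symplectic, so $\sigma'_{2m-j}=\sigma'_j$. After division by a power of $\varepsilon$, $\sigma'_j$ becomes a polynomial in $\varepsilon$ with constant term $\pm D_j$, for $1\le j\le m$. By Lemma \ref{lem:cell} and the implicit function theorem, these $m$ polynomials take any prescribed small values, for small $\varepsilon\ne0$ and some $\gamma$ near $\gamma_0$. We arrange that $\sigma'_j\ne0$ exactly when $j=k'$ for some $k\in K$.

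If $k'=l'$ with $k<l$, then the sides $k+1,\dots,l$ are rigid, and neither $k$ nor $l$ is in $K$ by \eqref{eq:notouch}. So for $1\le k\le M$ we have $\sigma'_{k'}\neq0$ exactly when $k\in K$. If $r_\delta(\lambda_k)=0$, then $\sigma_k(\gamma\tau_\varepsilon)$ is a non-zero multiple of $\sigma'_{k'}$. If $r_\delta(\lambda_k)>0$, it is a linear combination of the $\sigma'_{l'}$ for which $n_l$ is an abscissa of the closed edge of slope $\lambda_k$. By \eqref{eq:notouch} these all vanish, and $k\notin K$.

Thus $\sigma_k(\gamma\tau_\varepsilon)\ne0$ exactly when $k\in K$. Lemmas \ref{lem:degenerate} and \ref{lem:equiv} and Proposition \ref{prop:slice} give $\xi\in N(\gamma\tau_\varepsilon)$, which is \eqref{eq:goal}.
\end{proof}

\section{The number of exceptional EO strata}\label{sec:count}

Recall that $e_g$ counts the $\delta\in\{0,1\}^g$ for which (i) and (ii) of Theorem \ref{thm:main} differ for some $\xi$.

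\begin{theorem}\label{thm:count}
There is a constant $C$ such that, for all large $g$,
\[
\frac{2^{g-12}}{g^2}\ \le\ e_g\ \le\ \#\{\delta\text{ not regular}\}\ \le\ C\,\frac{2^g(\log g)^{20}}{g^2}.
\]
\end{theorem}

From here on, ``side'' again means a side of a flexible cycle.

\subsection{A sufficient condition for regularity}

\begin{lemma}\label{lem:cuts}
Suppose given an admissible numbering and rising sides $1=k_1<\dots<k_{r+1}=m$, with $r\ge2$. Put $J_a=[k_a,k_{a+1}-1]$ and assume the following.
\begin{enumerate}
\item[(C1)] No $J_a$ contains both a rising side and its successor.
\item[(C2)] For $2\le a\le r$, we have $\rho(k_a)^*\ge k_{a+1}$, and $l_a=\rho^{-1}(k_a)^*$ lies in $[1,m]\setminus\{k_1,\dots,k_{r+1}\}$.
\item[(C3)] If $\rho(1)^*\in J_1$, then no other $k\in J_1$ has $\rho(k)^*\in J_1$.
\end{enumerate}
Then $\delta$ is regular.
\end{lemma}

\begin{proof}
A rising side $k$ is a row of $D_n$ for $k\le n<\rho(k)$, and a column of $D_n$ for $\rho(k)^*\le n<k^*$. Let $Z_a$ be the set of all columns of the $D_n$ with $n\in J_a$. By (C2), $k_b\notin Z_a$ for $a\le b\le r$, except possibly when $a=b=1$. Also, for $n\le m$, the side $l_a$ is a column of $D_n$ exactly when $n\ge k_a$.

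Call $\beta_{k_a,l}$, for $l\in Z_a$, the variables of \emph{stage} $a$. Let $n\in J_a$. Then $D_n$ involves neither $\beta_{mm}$ nor a variable of a later stage. The variables of stage $a$ fill its row $k_a$ and occur nowhere else in it; for $a=1$ this uses (C3). So $D_n$ is a linear form $f_n$ in these variables. Set the variables of all stages to zero and keep the others generic. Then $D_1=\dots=D_{m-1}=0$. We shall prove that the forms $(f_n)_{n\in J_a}$ are independent for each $a$, and that $\partial D_m/\partial\beta_{mm}\neq0$. Solving $D_m=0$ for $\beta_{mm}$ then gives a common zero at which the Jacobian matrix is block triangular of full rank.

We use the following remark. In a minor of a symmetric matrix of indeterminates, two permutations giving the same monomial differ by reversing cycles, so they have the same sign. The minor therefore stays non-zero as soon as its rows can be matched to its columns through entries not set to zero. For $\partial D_m/\partial\beta_{mm}$ we use the diagonal matching, modified by exchanging $1$ and $l_2$ if $1\in Z_1$.

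Fix $n\in J_a$. We construct $z\in\mathbb C^{Z_a}$ with $f_n(z)\neq0$ and $f_{n'}(z)=0$ for all larger $n'\in J_a$.
\begin{itemize}
\item If $n=\max J_a$, let $z$ be generic.
\item If $n+1\in J_a$ rises, let $z$ be row $n+1$ of $\beta$. By (C1), this is a row of all the later $D_{n'}$.
\item If $n+1\in J_a$ falls, let $z$ be the unit vector at $(n+1)^*$. This is a column of $D_n$ and of no later $D_{n'}$.
\end{itemize}
Then $\pm f_n(z)$ is obtained from $D_n$ by deleting row $k_a$, and either adding a row other than $k_1,\dots,k_r$, or deleting a column of index $>m$.

It remains to find a matching for this minor. Match each row $k_b$ that is present, where necessarily $b<a$, with column $k_b$ if that column is present and $k_b\notin Z_b$, and with column $l_{b+1}$ otherwise. If column $k_b$ is present and $b<a$, then so is row $k_b$. Hence the sets $A$ and $B$ of unmatched rows and columns contain none of $k_1,\dots,k_r$, except that $B$ may contain $1$ when $1\in Z_1$. We are done if in that case $A$ contains a row outside $Z_1$. For $a=1$ this follows from (C3). For $a\ge2$, every $k\in Z_1$ with $k\le m$ lies in $B$. So $A\cap Z_1\subseteq B\setminus\{1\}$, and $|A\cap Z_1|<|B|=|A|$.
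\end{proof}

\subsection{Random EO strata}

Let $\delta$ be uniformly distributed. Its multiset of words is a union of \emph{atoms}: pairs of distinct complementary words, and single self-complementary words. Take differences modulo $2$ of consecutive letters, and keep one period. This identifies the atoms of total length $2s$ with the primitive cyclic words of length $s$. So $\delta$ corresponds to a uniform multiset $\partial\delta$ of primitive cyclic words of total length $g$. It contains a given multiset of total length $s\le g$ with probability $2^{-s}$. We record three consequences.

(P1) \emph{Given $e$ linear words and some cyclic words, of total length $n$, they occur at disjoint positions of $\partial\delta$ with probability $O_e(g^e2^{-n})$.} Indeed, at most $s^{e'-1}2^{s-n'}$ cyclic words of length $s$ contain $e'\ge1$ given linear words of total length $n'$ disjointly, and we sum over $s\le g$. For a single linear word the bound is $g2^{-n}$.

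(P2) \emph{The number $\kappa$ of words in $\partial\delta$ is $O(\log g)$ with probability $1-O(g^{-2})$.} Indeed, there are at most $2^s/s$ primitive cyclic words of length $s$. So the mean of $(3/2)^\kappa$ is at most $\prod_{s\le g}(1-\frac32\,2^{-s})^{-2^s/s}=g^{O(1)}$.

(P3) \emph{One can couple $\delta$ with a uniform word $U\in\{0,1\}^g$ so that the cyclic words of $\delta$ are obtained by cutting $U$ and its complement into $\kappa$ pieces each, and regluing.} Indeed, $\partial\delta$ is distributed as the Lyndon factorization \cite{CFL} of a uniform word of length $g$. Take for $U$ its partial sums modulo $2$, with a random initial value.

An \emph{anchor} is a rising side $k$ of slope $\le1/2$ such that $\rho^{-1}(k)$, $\rho(k)$, $\rho^2(k)$ have slopes $2/3$, $1/2$, $2/3$.

\begin{lemma}\label{lem:anchor}
For $\lambda\in(0,1/2]$ with denominator $h$, there is a word of length $h+20$ each occurrence of which in a cycle of $w$ contains an anchor of slope $\lambda$.
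\end{lemma}

\begin{proof}
Draw a path from a lattice point, made of primitive segments of slopes $\frac23,\frac13,\frac23,\lambda,\frac12,\frac23,\frac13,\frac23$. Put $x'=0,1,0,1,1,0,1$ at its seven inner lattice points. At the other integer abscissae, let $x'$ be the fractional part of the height. Subtracting $x'$ from the heights gives the partial sums of a word in $0$ and $1$, for which $x'$ satisfies \eqref{eq:turn}.

Along an occurrence of this word, \eqref{eq:turn} shows that $x-x'$ is convex where it is positive and concave where it is negative. So a non-zero value of $x-x'$ keeps its sign all the way to one end of the word. But $x-x'\le0$ where $x'=1$, and $x-x'\ge0$ where $x'=0$. Hence $x=x'$ from the second to the sixth inner lattice point.
\end{proof}

Put $h_0=\lfloor\log_2g-4\log_2\log g\rfloor$ and $\ell=\lceil3\log_2g\rceil$. A slope in $(0,1)$, or a side of that slope, is \emph{rare} if its denominator exceeds $h_0$, and \emph{common} otherwise. A \emph{bad knot} is an upper knot between two rare sides.

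\begin{lemma}\label{lem:typical}
With probability $1-O((\log g)^{20}/g^2)$, the following hold.
\begin{enumerate}
\item[(a)] Every common slope $\lambda\le1/2$ has at least $2\ell$ anchors.
\item[(b)] There are no $\ell$ distinct consecutive sides of one slope joined by knots of one type.
\item[(c)] There is at most one bad knot.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Cut $U$ into blocks of length $h+20$. The number of blocks equal to the word of Lemma \ref{lem:anchor} is binomial, with mean $\gg(\log g)^3$. By Chernoff's bound it exceeds half its mean for all common $\lambda$, with probability $1-O(g^{-2})$. By (P2) and (P3), only $O(\log g)$ blocks are destroyed by cutting.

(b) For a slope with denominator $h\ge2$, such sides spell one of $O(1)$ words of length $\ell h$. Its first $\lfloor\ell h/2\rfloor-1$ differences occur in $\partial\delta$. By (P1), the probability is $O(g\sum_{h\ge2}h2^{-\ell h/2})=O(g^{-2})$.

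(c) The words of $\delta$ form a double cover of $\partial\delta$, in which complementation exchanges upper and lower knots and preserves the lengths of sides. So bad knots correspond bijectively to the junctions in $\partial\delta$ between images of rare sides. Two such junctions involve $j\le4$ images of sides, forming $j-2$ open chains and possibly some closed cycles. The slopes determine the words of these chains and cycles up to $O(1)$ choices. Put $q=\sum_{h>h_0}h2^{-h}=O((\log g)^5/g)$. By (P1), the probability is $O(q^2+gq^3+g^2q^4)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:count}}

The middle inequality is Theorem \ref{thm:main}. For the upper bound, we show that (a), (b) and (c) imply regularity. Reversing all words exchanges upper and lower knots and replaces $\rho$ by $\rho^{-1}$. It only transposes the matrices defining the $D_n$, after renaming $k$ as $\rho(k)^*$. So it preserves regularity. It also turns a unique bad knot between slopes $<1/2$ into one between slopes $>1/2$. At the cost of doubling the exceptional probability, we may thus assume that no bad knot joins two sides of slope $<1/2$.

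For sides of equal slope, write $k\lhd l$ if $k$ rises and $\rho(k)=l$, or if $l$ falls and $\rho(l)=k$. This relation is acyclic, since a flexible cycle has knots of both types. The \emph{level} of $k$ is the length of the longest $\lhd$-chain ending at $k$, minus that of the longest one starting at $k$. It increases along $\lhd$ and changes sign under $*$. By (b) it lies in $[1-\ell,\ell-1]$.

Select $2\ell$ anchors of each common slope $\lambda\le1/2$. Set aside these anchors, the successors of those of slope $1/2$, and the images of all these under $*$. None is related by $\lhd$ to a remaining side. We build a numbering in four steps.
\begin{enumerate}
\item Sort the remaining sides by slope and then by level, breaking ties compatibly with $*$, and keep the first half.
\item For each common $\lambda\le1/2$, insert its selected anchors before, between and after its $2\ell-1$ levels, some of which may be empty.
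\item Append the successors of the selected anchors of slope $1/2$, in the same order.
\item Complete the list by symmetry.
\end{enumerate}
This numbering is admissible. Let $k_1<\dots<k_{r+1}$ consist of $1$, the selected anchors and $m$. All of them rise.

Apart from its anchor, each $J_a$ consists of sides of one slope and level, or of rare sides of slope $<1/2$, or of appended sides. The successor of its anchor lies beyond $J_a$; for the last anchor it is $m$. This gives (C1). For a selected anchor $k_a$, the side $\rho(k_a)^*$ has slope $1/2$, and it exceeds $m$ if $k_a$ has slope $1/2$. So $\rho(k_a)^*\ge k_{a+1}$. The side $l_a$ has slope $1/3$ and $\rho^2(l_a)$ has slope $1/2$. So $l_a<m$, and $l_a$ is neither rare nor an anchor. Since side $1$ is rare or an anchor, this gives (C2). Finally, if $\rho(1)^*\in J_1$, then $1$ is not a selected anchor, so $J_1$ consists of rare sides and (C3) follows from (c). By Lemma \ref{lem:cuts}, $\delta$ is regular.

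For the lower bound, put $h=\lceil\log_2g\rceil+4$ and consider $\delta'\in\{0,1\}^{g-2h}$. It has a constant word with probability $1/2$. By (P1), a non-constant word of $\delta'$ contains $h-1$ consecutive equal letters with probability at most $g2^{2-h}\le1/4$. So at least $2^{g-2h-2}\ge2^{g-12}/g^2$ sequences $\delta'$ have neither property. For these, an arc with $d$ ones has fewer than $(d+1)(h-1)$ letters, and a cycle with $d$ ones has at most $d(h-1)$. By the equality case of \eqref{eq:duality}, $\Phi_{\delta'}(1/(h-1))=0$. So all slopes of $\zeta_{\delta'}$ exceed $1/h$.

Form $\delta$ by adding to $\delta'$ a cycle $C$ with word $0^h10^{h-2}1$, and its complement. On $C$ the string is straight of slope $1/h$, with $x=0$ before $0^h$ and $x=1$ after it. So $C$ is flexible, and the supersingular polygon satisfies $(*)_{\delta,\xi}$. Now let $b=yb_0$ with $y\in I_\prec$. The principal minor of $b$ on $C$ is $\pm t^2$ times a principal minor of $y$, which is a unit. By \eqref{eq:entries}, the other principal minors of size $2h$ have valuation $>2$. Thus $v(a_{2h}(b))=2$, and $\mathcal A_{g,\delta}$ has no supersingular point. \qed

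\section{Applications to gaps and thresholds}\label{sec:app}

We first determine the limit shape of $\zeta_\delta$.

\begin{proposition}\label{prop:shape}
As $g\to\infty$, the function $\Phi_\delta/g$ converges in probability, uniformly on $[0,1]$, to
\[
\Phi_\infty(\lambda)=\sum_{n,j\ge1}2^{-n-1}(n\lambda-j)_+.
\]
In particular $\Phi_\infty(1/2)=1/6$, and $\zeta_\delta(g)/g$ tends to $1/3$ in probability.
\end{proposition}

\begin{proof}
The functions are uniformly Lipschitz, so we may fix an irrational $\lambda$. With $U$ as in (P3), put $z_1=0$, and let $z_{n+1}$ be the point of $[0,1]$ nearest to $z_n+\lambda-U_n$. Put $o_n=z_n+\lambda-U_n-z_{n+1}$. Let $S$ be the set of $n$ such that the first non-zero term of $o_n,o_{n+1},\dots$ is positive. Each maximal interval of $S$ starts with $z=0$ and is followed by $z=1$. Do the same for the complement of $U$. Both bounds in \eqref{eq:duality} then equal the sum of the $(o_n)_+$ over the two words, up to $O(\kappa)$.

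At each step, the Markov chain $z_n$ is either reset to $0$ or $1$, or rotated by $\lambda$ modulo $1$, each with probability $1/2$. Its stationary law gives mass $2^{-n-1}$ to the fractional part of $n\lambda$, for $n\ge1$. This state exceeds $1-\lambda$ exactly when $n$ is one of the $N_j=\lfloor j/\lambda\rfloor$, $j\ge1$. It follows that the state $1$ has mass $\sum_j2^{-N_j-1}$. The stationary mean of $(o_n)_+$ is therefore
\[
\frac14\sum_j2^{-N_j}\bigl((N_j+2)\lambda-j\bigr)=\frac14\sum_j\sum_{n>N_j}2^{-n}(n\lambda-j)=\frac12\Phi_\infty(\lambda).
\]
The ergodic theorem and (P2) conclude the proof.
\end{proof}

\begin{corollary}
Let $\xi^{(g)}$ be Newton polygons of height $2g$ whose slopes are bounded below by some $\eta>0$, and suppose that $\Phi_{\xi^{(g)}}/g$ converges to a function $\Phi$. The proportion of EO strata of $p$-rank zero meeting $\mathcal N_{\xi^{(g)}}$ tends to $1$ if $\Phi<\Phi_\infty$ on $(0,1/2]$, and to $0$ if $\Phi(\lambda)>\Phi_\infty(\lambda)$ for some $\lambda$.

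In particular, let $\xi^{(g)}$ have two slopes, tending to $\theta$ and $1-\theta$ with $0<\theta\le1/2$. The proportion tends to $1$ if $\theta>1/3$ and to $0$ if $\theta<1/3$.
\end{corollary}

\begin{proof}
Half of the strata have $p$-rank zero, so events of probability tending to $1$ remain so among them. The case of limit $0$ follows from necessity. In the other case, with probability tending to $1$, $\delta$ is regular and $\Phi_{\xi^{(g)}}<\Phi_\delta$ on $[\eta,1/2]$. Since $\Phi_{\xi^{(g)}}=0$ on $[0,\eta]$, the criterion can then fail only if a rigid cycle has the smallest slope of $\zeta_\delta$. That slope tends to $0$ in probability, because $\Phi_\infty>0$ on $(0,1]$. But a rigid cycle of slope in $(0,\varepsilon)$ exists with probability at most $\sum_{h>1/\varepsilon}h2^{-h}$.

For two slopes, $\Phi(\lambda)=(\lambda-\theta)_+$ on $[0,1/2]$. On this interval $\Phi_\infty$ is $1$-Lipschitz, so $\Phi_\infty(\lambda)\ge\lambda-1/3$, with equality at $1/2$.
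\end{proof}

\begin{corollary}
Among the EO strata of $p$-rank zero, the proportion which meet $\mathcal N_\xi$ for every $\xi$ between $\zeta_\delta$ and the supersingular polygon tends to
\[
\frac34\prod_{h\ge3}(1-2^{-h})^{\phi(h)/2}=0.544\ldots,
\]
where $\phi$ is Euler's function. Almost all the other strata meet the two extreme Newton strata and miss one in between.
\end{corollary}

\begin{proof}
By the preceding results, we may assume that $\delta$ is regular, that $\zeta_\delta$ is not straight, and that both extremes occur. We claim that all intermediate polygons occur if and only if $r_\delta(\lambda)=0$ for $\lambda\ne1/2$ and $r_\delta(1/2)\le2$. These conditions suffice, by the parity argument of Section \ref{ss:nec}. Conversely, if $r_\delta(\lambda)>0$ with $\lambda<1/2$, let $Q$ be the left end of the edge of slope $\lambda$. If $r_\delta(1/2)\ge4$, let $Q$ be the last lattice point of $\zeta_\delta$ with abscissa at most $g$. In both cases the polygon joining the origin, $Q$, its mirror image and $(2g,g)$ violates $(*)_{\delta,\xi}$.

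The multiplicities of finitely many atoms are asymptotically independent. An atom of total length $2s$ occurs at least $j$ times with limiting probability $2^{-js}$. The rigid atoms of slope in $(0,1)$ are the word $01$, with $s=1$, and $\phi(h)/2$ atoms with $s=h$ for each $h\ge3$. Since $\sum h2^{-h}$ converges, the formula follows.
\end{proof}

\end{document}
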